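\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathscr G_n}
\newcommand{\toP}{\overset{\mathbb P}{\longrightarrow}}
\newcommand{\toD}{\overset{d}{\longrightarrow}}
\newcommand{\eps}{\varepsilon}

\title{Universality and sharp component sizes for critical percolation on preferential attachment graphs with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider bond percolation with retention probability $p=p_n\to0$ on growing random graphs with power-law exponent $\tau\in(2,3)$. M\"orters and Sch\"atze located the critical window for one model with independent edges, and conjectured that its behaviour is universal. We prove this for a class containing both their model and the classical sequential preferential attachment graph with $m\ge2$ edges per vertex and shift $\delta\in(-m,0)$. We also sharpen their theorem in every regime. Put $s=p^{(\tau-1)/(3-\tau)}$. Above the window, the largest component has $(\theta+o(1))ns$ vertices and the second largest has $(1+o(1))(Is)^{-1}\log(ns^2)$ vertices, with explicit constants $\theta$ and $I$. Inside the window, the ordered component sizes divided by $\sqrt n$ converge jointly to a multiplicative coalescent started from the limiting degrees. Below the window we find the limits of all ordered component sizes, including their exact law when they stay bounded.
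\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

In the standard scale-free random graphs with exponent $\tau\in(2,3)$, a giant component survives percolation with any fixed $p>0$. A transition becomes visible only if $p$ vanishes as the number $n$ of vertices grows, and its location depends on the model. Dhara, van der Hofstad and van Leeuwaarden~\cite{DHL} find it at $p\asymp n^{(\tau-3)/(\tau-1)}$ for the configuration model. Bhamidi, Dhara and van der Hofstad~\cite{BDH} find it at $p\asymp n^{(\tau-3)/2}$ for simple graphs of rank one.

For growing graphs the window was discovered by M\"orters and Sch\"atze~\cite{MS}. In their model vertices $i<j$ are joined independently with probability $p\,i^{-\gamma}j^{\gamma-1}$, where $\gamma=1/(\tau-1)$. Their main theorem says the following.
\begin{itemize}
\item For $p\gg n^{1/2-\gamma}$ the largest component has size $(\theta+o(1))np^{1/(2\gamma-1)}$ for some $\theta>0$, and all other components are of smaller order.
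\item For $p\sim\varphi n^{1/2-\gamma}$ its size divided by $\sqrt n$ converges in law to the largest component mass of an infinite Norros--Reittu graph.
\item For $n^{-\gamma}\ll p\ll n^{1/2-\gamma}$ its size is asymptotic to $pn^\gamma/\gamma$, and for $p\asymp n^{-\gamma}$ it is tight.
\end{itemize}
They conjecture that growing graphs with infinite variance degrees behave in this way in general.

The natural test case is the classical preferential attachment graph, in which edges are dependent and outdegrees are fixed. For this graph and fixed $p$, Hazra, van der Hofstad and Ray~\cite{HHR} prove that the proportion of vertices in the largest component has a limit $\zeta(p)$, which is positive for all $p>0$ if $\tau\le3$. For the Barab\'asi--Albert model, where $\tau=3$, Riordan~\cite{Rio} shows that $\zeta(p)$ is exponentially small in $1/p$. Near-critical growing graphs with $\tau>3$ are studied in~\cite{EMO,JMM}. We know of no earlier identification of the critical window for the classical model with $\tau<3$.

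\subsection{Description of our results}

We prove the conjecture for growing graphs in which, given a sequence of random weights, different vertices choose their older neighbours independently. The choices made by a single vertex may be dependent. This class contains the classical model and the model of~\cite{MS}. The following parts of our result are new for the latter model as well.
\begin{itemize}
\item Above the window we determine the size of the second largest component, and of the $k$th largest for every fixed $k$, including the leading constant. The distance to the window may diverge arbitrarily slowly, and $p$ may vanish arbitrarily slowly. We also compute $\theta$.
\item In and below the window we obtain the joint limit of all ordered component sizes.
\item For $p\sim cn^{-\gamma}$ we replace tightness by an explicit limit law.
\end{itemize}
As a consequence we find $\zeta(p)\sim\theta p^{(\tau-1)/(3-\tau)}$ as $p\downarrow0$ for the classical model. The conjecture in~\cite{MS} does not specify a class of models, and we make no claim about growing graphs outside the class defined in Section~\ref{sec:model}.

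\subsection{Overview of the proofs}

From~\cite{BDH,MS} we take the picture that large components consist of hubs, joined by paths of length two, together with their neighbours. We turn this picture into one coupling that works across the window. We set aside a random set of young vertices without children. The components of the remaining graph are called blocks. Putting the removed vertices back merges the blocks according to a multiplicative coalescent, up to an error that vanishes in total variation (Lemma~\ref{core}). Treating clusters as the particles of a coalescent is an idea used for critical graphs by Bhamidi, Broutin, Sen and Wang~\cite{BBSW}.

Two estimates make the coupling useful. A Hilbert--Schmidt bound on path counts shows that blocks are hardly heavier than single vertices (Lemma~\ref{paths}). An exponential supermartingale converts masses into numbers of vertices for all components at once (Lemma~\ref{size}). Its additive error is $O(\log n)$, which is small enough to resolve the second largest component.

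\subsubsection{Above the critical window.}
We encode the coalescent by the busy periods of a queue. Encodings of this kind are due to Limic~\cite{Lim} and Broutin, Duquesne and Wang~\cite{BDW}, building on Aldous~\cite{Ald}, and are applied to giant components in~\cite{CLL,Cla}. The tiny giant corresponds to one long busy period. The next largest components come from large deviations shortly after this period ends (Lemma~\ref{queue}).

\subsubsection{In the critical window.}
Here the block masses converge in $\ell^2$ (Lemma~\ref{ltwo}), and the Feller property of the coalescent gives the result.

\subsubsection{Below the critical window.}
The coalescent now runs for a vanishing time. When the largest degree is too small to absorb a logarithmic error, the whole graph is a forest of stars (Lemma~\ref{stars}).

\section{Statement of the results}

\subsection{Growing graphs of preferential attachment type.}\label{sec:model}

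Consider a random multigraph on $\mathbb N$ with $e_{ij}$ edges between vertices $i<j$.

\begin{definition}\label{class}
Let $\frac12<\gamma<1$ and $\kappa>0$, and let $\chi\ge0$ be a random variable with $\E\chi>0$. The multigraph is of \emph{type $(\gamma,\kappa,\chi)$} if there are random weights $w=(w_i)_{i\in\mathbb N}$, all positive, for which the following holds almost surely. Here $\PP_w$ and $\E_w$ refer to the conditional law given $w$, and $c_*,C_*>0$ may depend on $w$.
\begin{enumerate}[label=\emph{(A\arabic*)},leftmargin=13mm]
\item With $\chi_i:=i^\gamma w_i$, the empirical distribution of $\chi_1,\dots,\chi_n$ converges weakly to the law of $\chi$, and $\sup_n\frac1n\sum_{i\le n}e^{c_*\chi_i}<\infty$.
\item The vectors $(e_{ij})_{i<j}$, $j\ge2$, are independent under $\PP_w$, and
\[\E_w\prod_{i\in A}e_{ij}\le\prod_{i\in A}\big(C_*w_ij^{\gamma-1}\big)\qquad\text{for all }A\subset\{1,\dots,j-1\}.\]
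\item As $j\to\infty$, uniformly in distinct $i,i'<j$,
\[\PP_w(e_{ij}\ge1)\sim\E_we_{ij}\sim\gamma w_ij^{\gamma-1},\]
\[\PP_w(e_{ij}e_{i'j}\ge1)\sim\E_w[e_{ij}e_{i'j}]\sim\kappa\gamma^2w_iw_{i'}j^{2\gamma-2}.\]
\end{enumerate}
\end{definition}

The graph of~\cite{MS} has, before percolation, independent edges with probabilities $i^{-\gamma}j^{\gamma-1}$. It is of type $(\gamma,1,1/\gamma)$ with $w_i=i^{-\gamma}/\gamma$.

The \emph{classical preferential attachment graph} with parameters $m\ge2$ and $\delta>-m$ starts with two vertices joined by $m$ edges. Each further vertex sends $m$ edges to earlier vertices, one after the other. Each edge picks its endpoint with probability proportional to the current degree plus $\delta$.

\begin{lemma}\label{PA}
For $m\ge2$ and $\delta\in(-m,0)$, the classical preferential attachment graph is of type $(\gamma,\kappa,\chi)$ with $\gamma=\frac m{2m+\delta}$, $\kappa=1-\frac1m$ and $\chi\sim\mathrm{Gamma}(m+\delta,1)$.
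\end{lemma}

This is proved in Section~\ref{sec:PA}. In both examples the degree of $i$ at time $n$ is asymptotic to $w_in^\gamma$, and $\tau=1+1/\gamma$.

\subsection{The main result: Component sizes around the critical window.}

Let $\G$ be obtained by restricting the graph to $\{1,\dots,n\}$ and keeping each edge independently with probability $p=p_n$. Write $\#C_k(\G)$ for the number of vertices in its $k$th largest component. Set
\begin{equation}\label{const}
\begin{gathered}
\alpha=\frac{1-\gamma}\gamma\in(0,1),\qquad a=\frac{\Gamma(1-\alpha)}{1-\gamma}\,\E\big[\chi^{1/\gamma}\big],\qquad b=\frac{\kappa\gamma^2}{2\gamma-1},\\
\theta=(ab^\alpha)^{\frac1{1-\alpha}},\qquad I=\kappa\gamma\,\alpha^{\frac\alpha{1-\alpha}}\,\theta .
\end{gathered}
\end{equation}
For a nonnegative $x\in\ell^2$ and $t\ge0$, join each pair $i\ne j$ independently with probability $1-e^{-tx_ix_j}$. Let $X(x,t)=(X_k(x,t))_{k\in\mathbb N}$ list the sums of the $x_i$ over the components in decreasing order. This is the \emph{multiplicative coalescent}. By Aldous~\cite[Proposition~5]{Ald} it lies in $\ell^2$ almost surely and has the \emph{Feller property}: if $x^{(n)}\to x$ in $\ell^2$, then $X(x^{(n)},t)\to X(x,t)$ in distribution in $\ell^2$. Finite vectors are always padded with zeros.

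\begin{theorem}\label{main}
Consider a graph of type $(\gamma,\kappa,\chi)$. Let $p=p_n\to0$ and $s=p^{1/(2\gamma-1)}$. The following holds conditionally on $w$ for almost every $w$, and hence also unconditionally.
\begin{enumerate}[leftmargin=12mm]
\item[(I)] \emph{Tiny giant regime}: If $pn^{\gamma-1/2}\to\infty$, then for every $k\ge2$,
\[\frac{\#C_1(\G)}{ns}\toP\theta\qquad\text{and}\qquad\frac{\#C_k(\G)}{s^{-1}\log(ns^2)}\toP\frac1I.\]
\item[(II)] \emph{Critical window}: If $pn^{\gamma-1/2}\to\varphi\in(0,\infty)$, then in the product topology
\[\Big(\frac{\#C_k(\G)}{\sqrt n}\Big)_{k\in\mathbb N}\toD\varphi\,X(w,b\varphi^2).\]
\item[(III)] \emph{Star component regime}: If $pn^{\gamma-1/2}\to0$ and $pn^\gamma\to\infty$, then for every $k\ge1$,
\[\frac{\#C_k(\G)}{pn^\gamma}\toP w_{(k)},\]
where $w_{(k)}$ is the $k$th largest weight.
\item[(IV)] \emph{Bounded component regime}:
\begin{itemize}
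\item[(i)] If $pn^\gamma\to c\in(0,\infty)$, then $(\#C_k(\G))_{k\in\mathbb N}\toD(1+P_{(k)})_{k\in\mathbb N}$ in the product topology. Here $P_{(k)}$ is the $k$th largest of variables $P_i$ which, given $w$, are independent and Poisson with means $cw_i$.
\item[(ii)] If $pn^\gamma\to0$ and $pn\to c\in[0,\infty]$, then
\[\PP(\#C_1(\G)\le2)\to1\quad\text{and}\quad\PP(\#C_1(\G)=1)\to\exp\Big(-\frac{c\gamma\,\E\chi}{1-\gamma}\Big).\]
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Suppose in addition that, for each fixed $p>0$, $\#C_1(\G)/n$ converges in probability to a constant $\zeta(p)$. Then $\zeta(p)\sim\theta p^{1/(2\gamma-1)}$ as $p\downarrow0$.
\end{corollary}

\noindent\emph{Remarks:}
\begin{itemize}[leftmargin=9mm]
\item[(i)] For $w_i=i^{-\gamma}/\gamma$ and $\kappa=1$, Theorem~\ref{main} contains \cite[Theorem~1]{MS} and gives
\[\theta=\frac1\gamma\,(2\gamma-1)^{-\frac{1-\gamma}{2\gamma-1}}\Big(\frac{\Gamma(2-1/\gamma)}{1-\gamma}\Big)^{\frac\gamma{2\gamma-1}}.\]
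Our proofs do not use any result of~\cite{MS}. For the classical model, $\E[\chi^{1/\gamma}]=\Gamma(m+\delta+1/\gamma)/\Gamma(m+\delta)$, and the limit in (III) is random.
\item[(ii)] The second limit in (I) is the analogue of the size $2\eps^{-2}\log(\eps^3n)$ of the second largest component in the barely supercritical Erd\H{o}s--R\'enyi graph with mean degree $1+\eps$, see~\cite{Luc}. It shows that $\#C_1(\G)\,\#C_2(\G)/(n\log(ns^2))$ has a limit that does not depend on $\chi$.
\item[(iii)] The hypothesis of Corollary~\ref{cor} holds for the classical model by \cite[Theorem~1.1]{HHR}, and for the model of~\cite{MS} by \cite[Theorem~3.1]{BJR}. So $\zeta$ decays polynomially when $\tau\in(2,3)$, and the exponential decay quoted in \cite[(1.1)]{MS} cannot hold in this range.
\end{itemize}

\section{Proofs}

Until Section~\ref{sec:PA} we fix weights satisfying (A1)--(A3) and write $\PP$ for $\PP_w$. Constants $c,C>0$ may change from line to line and do not depend on $n$. Inequalities are claimed for large $n$, and $\|\cdot\|$ is the Euclidean norm or the associated operator norm. Put
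\[K=ns^2,\qquad d=pn^\gamma,\qquad\text{so that}\qquad p^2n^{2\gamma-1}=K^{2\gamma-1},\qquad d=K^\gamma/s.\]
If $y_i\ge0$ and $\sum_{i\le k}y_i\le Dk$ for all $k$, then summation by parts gives
\begin{equation}\label{abel}
\sum_if(i)y_i\le D\sum_if(i)\qquad\text{for every nonincreasing }f\ge0.
\end{equation}
By (A1) this applies whenever $y_i\le Ce^{c_*\chi_i}$. In particular, for $k\ge0$,
\begin{equation}\label{wsum}
\sum_{i\le k}w_i\le Ck^{1-\gamma},\qquad\sum_{i>k}w_i^2\le C(k+1)^{1-2\gamma}.
\end{equation}
Condition (A1) also gives $\max_{i\le n}\chi_i\le C\log n$.

If $i<j$ are adjacent in $\G$, we call $i$ a \emph{parent} of $j$ and $j$ a \emph{child} of $i$. The sets $\Pi_j$ of parents of $j$ are independent. As $\PP(A\subset\Pi_j)=\E\prod_{i\in A}(1-(1-p)^{e_{ij}})$, we have
\begin{equation}\label{q}
p^{\#A}\,\PP(e_{ij}\ge1\text{ for all }i\in A)\le\PP(A\subset\Pi_j)\le p^{\#A}\,\E\prod_{i\in A}e_{ij}\le\prod_{i\in A}q_{ij},
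\end{equation}
where $q_{ij}:=C_*pw_ij^{\gamma-1}$. These numbers satisfy
\begin{equation}\label{qsum}
\sum_{i<j}q_{ij}\le Cp\quad\text{for every }j,\qquad\sum_{j=i+1}^nq_{ij}\le Cdw_i\quad\text{for every }i.
\end{equation}

\subsection{The core graph}\label{sec:core}

In this section we assume $d\to\infty$. Then $N:=\lfloor pn\rfloor\to\infty$. Vertices $i\le N$ are \emph{old}, and vertices $N<j\le n$ are \emph{young}. Note that
\begin{equation}\label{young}
dw_j\le p^{1-\gamma}\chi_j\qquad\text{for young }j.
\end{equation}
The \emph{mass} of a vertex set $A$ is $w(A):=\sum_{i\in A,\,i\le N}w_i$. Let $W$ be the total mass, and let $M_1\ge M_2\ge\cdots$ be the masses of the components of $\G$.

For young $j$ and $A\subset\{1,\dots,j-1\}$ with one or two elements, let
\[\pi_j(A)=\kappa^{\#A-1}\prod_{i\in A}\big(\gamma pw_ij^{\gamma-1}\big).\]
By \eqref{q} and \eqref{qsum}, $\PP(A\subsetneq\Pi_j)\le Cp\,\pi_j(A)$. Hence (A3) and \eqref{q} provide $\eps_n\to0$ such that, for all these $j$ and $A$,
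\begin{equation}\label{pi}
(1-\eps_n)\pi_j(A)\le\PP(\Pi_j=A)\le\PP(A\subset\Pi_j)\le(1+\eps_n)\pi_j(A).
\end{equation}
We enlarge $\eps_n$ so that $\eps_n^2\ge p^{1-\gamma}$.

We now split off an exactly multiplicative part of the law of $\Pi_j$. Let $U,V$ be independent old vertices with $\PP(U=i)=\PP(V=i)=w_i/W$. For young $j$ let
\[\lambda_j=2(1-2\eps_n)\gamma pWj^{\gamma-1},\qquad\mu_j=(1-2\eps_n)\kappa\big(\gamma pWj^{\gamma-1}\big)^2.\]
Both are at most $Cp$. Let $\nu_j$ be the law of the following random set. With probability $\lambda_j$ it is $\{U\}$, and we call $j$ a \emph{leaf}. With probability $\mu_j$ it is $\{U,V\}$, and we call $j$ a \emph{connector}. Otherwise it is empty. For distinct old $i,i'$,
\[\tfrac12\nu_j(\{i,i'\})=(1-2\eps_n)\pi_j(\{i,i'\}),\qquad\tfrac12\nu_j(\{i\})\le(1-2\eps_n)(1+Cp)\pi_j(\{i\}).\]
Since $p=o(\eps_n)$ and $\PP(\Pi_j=\emptyset)\ge1-Cp$, the law of $\Pi_j$ is at least $\frac12\nu_j$. We can therefore construct $\G$ as follows. Independently, each young $j$ is \emph{free} with probability $\frac12$. A free $j$ draws $\Pi_j$ by the rule just described, and a young $j$ that is not free draws it from the probability measure $2\PP(\Pi_j\in\cdot)-\nu_j$. By \eqref{pi}, for distinct old $i,i'$,
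\begin{equation}\label{notfree}
\PP\big(\{i,i'\}\subset\Pi_j,\ j\text{ not free}\big)\le3\eps_n\pi_j(\{i,i'\})\le C\eps_nq_{ij}q_{i'j}.
\end{equation}

\begin{definition}
Let $J$ be the set of free vertices without children, and let $\G^0$ be $\G$ with $J$ deleted. A \emph{block} is a component of $\G^0$ of positive mass, and $\mathbf w$ is the vector of block masses in decreasing order. The \emph{core graph} has the blocks as vertices. Two blocks are adjacent if some connector in $J$ has a parent in each.
\end{definition}

Let $\mathscr F$ be generated by the set of free vertices, the set $J$ and the graph $\G^0$. Free vertices have only old parents, so $J$ is determined without looking at their parents. Given $\mathscr F$, the vertices $j\in J$ therefore still choose their parents independently by the rule defining $\nu_j$.

\begin{lemma}\label{core}
Let $\Lambda=2W^{-2}\sum_{j\in J}\mu_j$. Given $\mathscr F$, the total variation distance between the laws of $(M_k)_{k\in\mathbb N}$ and $X(\mathbf w,\Lambda)$ is at most $Cp$. Moreover, if $J'$ is the set of vertices in $J$ that are not connectors, then
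\[\frac\Lambda{K^{2\gamma-1}}\toP b\qquad\text{and}\qquad\frac1{dW}\sum_{j\in J'}\lambda_j\toP1.\]
\end{lemma}

\begin{proof}
The positive $M_k$ are the component masses of the core graph. Given $\mathscr F$, the number of connectors in $J$ is a sum of independent indicators with means $\mu_j$. Such a sum is within total variation distance $\max_j\mu_j$ of a Poisson variable with the same mean~\cite{BH}, here $\Lambda W^2/2$. The connectors use independent copies of $(U,V)$. If their number is replaced by the Poisson variable, then the pairs of distinct blocks $B,B'$ receive independent Poisson numbers of connectors with means $\Lambda w(B)w(B')$. This proves the first claim.

Let $r\in\{\gamma-1,2\gamma-2\}\subset(-1,0)$. The sum of $j^r$ over the free vertices has mean asymptotic to $n^{r+1}/(2r+2)$, and its variance is at most its mean. By \eqref{qsum}, \eqref{young} and \eqref{abel}, the expected contribution of vertices that have a child or are connectors is at most
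\[C\sum_{j\le n}j^r(p^{1-\gamma}\chi_j+p)=o(n^{r+1}).\]
So the sums of $j^r$ over $J$ and over $J'$ are both asymptotic to $n^{r+1}/(2r+2)$ in probability. Inserting this into the definitions of $\mu_j$ and $\lambda_j$ gives the two limits.
\end{proof}

Our next lemma controls the connections that remain inside the blocks. All paths are self-avoiding. For a matrix $Q$ we write $Q^{>k}$ for its restriction to indices larger than $k$.

\begin{lemma}\label{paths}
There are a nonnegative symmetric $n\times n$ matrix $Q$ with zero diagonal and a vector $z$ with $\|z\|^2=o(K^{2\gamma-1})$ such that the following holds.
\begin{itemize}
\item[(a)] A path $v_0\cdots v_l$ with old endpoints lies in $\G^0$ with probability at most $\prod_{r=1}^lQ_{v_{r-1}v_r}$.
\item[(b)] If $i<j$ and $i$ is old, then $Q_{ij}=w_iz_j$. If $j$ is old too, this equals $q_{ij}$.
\item[(c)] For all $k\ge0$ we have $\|Q^{>k}\|^2\le C(k+1)^{1-2\gamma}\|z\|^2+Cp$.
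\end{itemize}
\end{lemma}

\begin{proof}
Fix a path with old endpoints and edge set $F$. Let $R$ be the set of its young vertices whose two neighbours on the path are old. If the path lies in $\G^0$, there is $D\subset R$ such that each $j\in D$ has a child $c_j$ and no vertex of $R\setminus D$ is free. The edges $\{j,c_j\}$ have distinct older endpoints, and they do not belong to $F$ because both their endpoints are young and $j\in R$.

Fix $D$ and $(c_j)_{j\in D}$, and group all required edges by their younger endpoint. Different groups are independent. At least $\#(R\setminus D)-\#D$ vertices of $R\setminus D$ are not among the $c_j$. For each of them \eqref{notfree} improves on \eqref{q} by a factor $\eps':=C\eps_n$, which we may take in $[\eps_n,1]$. For all other groups we use \eqref{q}. Summing over the $c_j$ by means of \eqref{qsum} and \eqref{young}, we bound the probability of the path by
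\begin{equation}\label{pathbound}
\prod_{e\in F}q_e\sum_{D\subset R}(\eps')^{\#(R\setminus D)}\prod_{j\in D}\frac{Cp^{1-\gamma}\chi_j}{\eps'}\le\prod_{e\in F}q_e\prod_{j\in R}C'\eps_n(1+\chi_j),
\end{equation}
for some $C'\ge1$. Here we used $p^{1-\gamma}\le\eps_n^2$.

Let $z_j=C_*pj^{\gamma-1}$ for old $j$, and $z_j=C_*pj^{\gamma-1}\sqrt{C'\eps_n(1+\chi_j)}$ for young $j$. For $i<j$ let $Q_{ij}=w_iz_j$ if $i$ is old, and $Q_{ij}=q_{ij}/\eps_n$ if $i$ is young. Then (b) holds. For (a), consider the maximal runs of young vertices along the path. A run of length one is a vertex of $R$, and its two edges supply exactly the factor in \eqref{pathbound}. For a longer run, the two boundary edges contribute at least $\eps_n$ to $\prod_eQ_e/q_e$ and the inner edges contribute at least $1/\eps_n$. This proves (a).

By \eqref{abel}, $\|z\|^2\le Cp^2(N^{2\gamma-1}+\eps_nn^{2\gamma-1})=o(K^{2\gamma-1})$. By \eqref{wsum},
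\[\sum_{N<i<j\le n}Q_{ij}^2\le C\eps_n^{-2}p^2(pn)^{1-2\gamma}n^{2\gamma-1}\le Cp^{2-\gamma}.\]
The squares of the other entries of $Q^{>k}$ sum to at most $2\|z\|^2\sum_{i>k}w_i^2$. As the operator norm is bounded by the Hilbert--Schmidt norm, (c) follows.
\end{proof}

It remains to pass from masses to numbers of vertices.

\begin{lemma}\label{size}
For every $\eps\in(0,1)$ there is $D>0$ such that, with high probability, every component $\mathcal C$ of $\G$ satisfies
\[(1-\eps)\,d\,w(\mathcal C)-D\log n\le\#\mathcal C\le(1+\eps)\,d\,w(\mathcal C)+D\log n.\]
On this event $|\#C_k(\G)-dM_k|\le\eps dM_k+D\log n$ for all $k$.
\end{lemma}

\begin{proof}
The last assertion follows by monotonicity of order statistics. It suffices to prove the two bounds for small $\eps$, with a constant multiple of $\eps$ in place of $\eps$.

\emph{Lower bound.} Condition on $\mathscr F$, on $J'$, and on the parents of the connectors. This determines how the components partition the old vertices. The vertices $j\in J'$ act independently, and $j$ becomes a leaf attached to a given class $A$ with probability at least $\lambda_jw(A)/W$. By Lemma~\ref{core}, with high probability the number $Z$ of these leaves has conditional mean $\bar Z\ge(1-\eps)dw(A)$ for every class $A$. The exponential Markov inequality with parameter $-\eps$ bounds the conditional probability of $Z\le(1-\eps)\bar Z-y$ by $e^{-\eps y}$. Take $y=2\eps^{-1}\log n$ and sum over the at most $n$ classes.

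\emph{Upper bound.} For small $t>0$ let $g_i=1+t\chi_i$ and $y_i=e^{tg_i}-1$. Then $y_i\le t+Ct^2e^{c_*\chi_i}$ and $\chi_iy_i\le Ce^{c_*\chi_i}$, with $C$ independent of $t$. By (A1) and \eqref{abel} we can fix $t$ so small that
\begin{equation}\label{ysum}
\sum_{i\le k}y_i\le(1+\eps)tk\quad\text{for all }k,\qquad\sum_{i<j}q_{ij}y_i\le Cp\quad\text{for all }j.
\end{equation}

We explore the component $\mathcal C$ of a vertex $v$. Initially only $v$ is discovered. In each step we process one discovered vertex $u$ that has not been processed before. We reveal $\Pi_u$ if it is still unrevealed. For every $j>u$ with $\Pi_j$ unrevealed we test whether $u\in\Pi_j$. If so, $j$ is discovered and $\Pi_j$ is revealed. All elements of revealed sets are discovered as well. At the end exactly the vertices of $\mathcal C$ have been processed. Let $R_u$ be the sum of $g_i$ over the vertices $i$ first discovered while processing $u$.

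Given the past, the unrevealed sets $\Pi_j$ are independent, and each is conditioned to avoid some set of vertices. The conditioning event contains $\{\Pi_j=\emptyset\}$, so its probability is at least $1-Cp$. Expanding the products and using \eqref{q} and \eqref{ysum} gives
\begin{gather*}
\E\Big[\prod_{i\in\Pi_u}(1+y_i)-1\Big]\le Cp,\\
\E\Big[\mathbf 1_{\{u\in\Pi_j\}}\Big((1+y_j)\prod_{i\in\Pi_j\setminus\{u\}}(1+y_i)-1\Big)\Big]\le\PP(u\in\Pi_j)\,y_j+Cp\,q_{uj}(1+y_j).
\end{gather*}
By \eqref{abel} and \eqref{ysum}, using \eqref{pi} for young $j$ and \eqref{q} for old $j$, the last expression summed over $j>u$ is at most
\[\big((1+\eps_n)(1+\eps)t+Cp^\gamma+Cp\big)\,dw_u.\]
Since $\log(1+x)\le x$, we conclude that
\[\log\E\big[e^{tR_u}\,\big|\,\text{past}\big]\le t\eps+t(1+2\eps)dw_u.\]
Thus $\exp\big(t\sum_u(R_u-\eps-(1+2\eps)dw_u)\big)$, with the sum over the vertices processed so far, is a supermartingale. Its final value exceeds $n^2$ with probability at most $n^{-2}$. A union bound over $v$ shows that, with high probability, all components satisfy
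\[\sum_{u\in\mathcal C}\big(1+t\chi_u-\eps-(1+2\eps)dw_u\big)\le\max_{v\le n}g_v+\frac2t\log n\le D\log n.\]
For young $u$ we have $(1+2\eps)dw_u\le t\chi_u$ by \eqref{young}. Hence $(1-\eps)\#\mathcal C\le(1+2\eps)dw(\mathcal C)+D\log n$.
\end{proof}

\subsection{Above the critical window}

In regime (I) we have $K\to\infty$, $d\to\infty$ and $N/K\to\infty$. We first describe the block masses on the scale $K^{-\gamma}$.

\begin{lemma}\label{blocks}
Let $x_B=K^\gamma w(B)$ for each block $B$. For every $u>0$,
\[\frac1K\sum_Bx_B\big(1-e^{-ux_B}\big)\toP au^\alpha.\]
\end{lemma}

\begin{proof}
Let $f(x)=x(1-e^{-ux})\le x\wedge ux^2$, and $x_i=K^\gamma w_i=\chi_i(i/K)^{-\gamma}$ for old $i$. We begin with $K^{-1}\sum_{i\le N}f(x_i)$. By \eqref{wsum}, the indices $i\le\eta K$ and $i>K/\eta$ contribute at most $C(\eta^{1-\gamma}+\eta^{2\gamma-1})$. On $[\eta,1/\eta]\times[0,\infty)$, the measure giving mass $1/K$ to each point $(i/K,\chi_i)$ converges weakly to the product of Lebesgue measure and the law of $\chi$. This follows from (A1), which also gives uniform integrability of the second coordinate. Letting $\eta\downarrow0$ we obtain
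\[\frac1K\sum_{i\le N}f(x_i)\to\int_0^\infty\E f(\chi y^{-\gamma})\,dy=\frac{\E[\chi^{1/\gamma}]}\gamma\int_0^\infty\frac{1-e^{-ux}}{x^{1+\alpha}}\,dx=au^\alpha.\]

Let $B(i)$ be the block of $i$. The error made by replacing blocks with vertices is
\[0\le\sum_Bf(x_B)-\sum_{i\le N}f(x_i)=\sum_{i\le N}x_i\big(e^{-ux_i}-e^{-ux_{B(i)}}\big)\le C\sum_{i\le N}(1\wedge x_i)\big(1\wedge(x_{B(i)}-x_i)\big).\]
Put $h_i=1$ for $i\le K$, $h_i=x_i$ for $K<i\le N$, and $h_i=0$ for young $i$. Then $\|h\|^2\le CK$ by \eqref{wsum}. The last sum in the display is at most
\begin{equation}\label{hh}
\sum h_{v_0}h_{v_l},
\end{equation}
summed over the paths $v_0\cdots v_l$ in $\G^0$ with $l\ge1$ whose inner vertices all exceed $K$. Indeed, if $B(i)\setminus\{i\}$ contains a vertex that is at most $K$, then such a path leads from $i$ to a nearest one. Otherwise such paths lead from $i$ to every other vertex of $B(i)$.

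Let $h'$ be the restriction of $Qh$ to indices larger than $K$. Lemma~\ref{paths} gives $\|Q^{>K}\|\to0$ and
\[\|h'\|\le\|z\|\sum_{i\le K}w_i+\|Q^{>K}\|\,\|h\|=o(\sqrt K).\]
Separating $l=1$ from $l\ge2$, the expectation of \eqref{hh} is at most
\[2\sum_{i<j\le K}q_{ij}+2\|h\|\,\|h'\|+\|h'\|^2\sum_{l\ge2}\|Q^{>K}\|^{l-2}\le CpK+o(K).\]
Markov's inequality completes the proof.
\end{proof}

Define $\Psi(u)=abu^\alpha$. By \eqref{const}, the strictly concave function $\Psi(u)-u$ vanishes at $0$ and at $\rho:=b\theta$. It attains its maximum at $u_*=\alpha^{1/(1-\alpha)}\rho$. Since $b(1-\alpha)=\kappa\gamma$, this maximum is
\[\Psi(u_*)-u_*=(1-\alpha)\alpha^{\frac\alpha{1-\alpha}}\rho=I.\]
The next lemma shows that the information in Lemma~\ref{blocks} determines all the large masses.

\begin{lemma}\label{queue}
Let $H=H_n\to\infty$, and let $x=x^{(n)}$ be deterministic finite vectors with positive entries such that
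\[\Psi_n(u):=\frac1H\sum_ix_i\big(1-e^{-ux_i}\big)\to\Psi(u)\qquad\text{for all }u>0.\]
Then $X_1(x,1/H)/H\toP\rho$, and $X_k(x,1/H)/\log H\toP1/I$ for every $k\ge2$.
\end{lemma}

\begin{proof}
Let $T_i$ be independent exponential variables with rates $x_i/H$. Customer $i$ arrives at a single server at time $T_i$ and needs service time $x_i$. Customers are served in order of arrival. While $i$ is served, each customer $j$ who has not yet arrived does so independently with probability $1-e^{-x_ix_j/H}$. The queue thus performs a breadth-first search of the graph defining $X(x,1/H)$, and the ordered lengths of its busy periods have the law of $X(x,1/H)$. Let $Y(t)=\sum_ix_i\mathbf 1_{\{T_i\le t\}}$. The server is idle exactly when $Y(t)-t$ equals its running infimum.

\smallskip
\emph{Step 1: The main busy period.} For $t>0$ the variable $Y(tH)$ has mean $H\Psi_n(t)$ and variance at most
\begin{equation}\label{var}
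\sum_ix_i^2e^{-tx_i}\le H\Psi_n(t)/t.
\end{equation}
By monotonicity, $Y(tH)/H\to\Psi(t)$ locally uniformly in probability. Now $\Psi(t)-t$ is positive on $(0,\rho)$, and negative and strictly decreasing beyond $\rho$. Hence, for fixed $\eta>0$ and $\rho\le t<t'$, with high probability
\begin{equation}\label{idle}
\text{the server is busy on $[\eta H,(\rho-\eta)H]$ and idle somewhere in $[tH,t'H]$.}
\end{equation}
So the busy period containing $\rho H/2$, which we call the main one, has length $(\rho+o(1))H$ in probability.

\smallskip
\emph{Step 2: Earlier busy periods.} Let $j\le\eta H$ be an integer. An idle time in $[j,j+1]$ forces $Y(j)\le j+1$. Using $1-e^{-jx_i/H}\ge(jx_i/H)e^{-\eta x_i}$ we find
\[\PP(Y(j)\le j+1)\le e^{u_*(j+1)}\,\E e^{-u_*Y(j)}\le\exp\Big(u_*(j+1)-j\big(\Psi_n(u_*+\eta)-\Psi_n(\eta)\big)\Big).\]
For small $\eta$ and large $n$ this is at most $Ce^{-jI/2}$. Sum over $\sqrt{\log H}\le j\le\eta H$ and use \eqref{idle}. With high probability the main busy period starts before time $\sqrt{\log H}+1$, and all earlier ones are shorter than this.

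\smallskip
\emph{Step 3: Upper bound for later busy periods.} Fix $\eps\in(0,I/2)$ and let $\ell=(\log H)/(I-2\eps)$. Choose $t_0\in(u_*,\rho)$ with $\Psi(t_0)-t_0<\eps$. With high probability all later busy periods start after time $t_0H+1$. If one of length at least $\ell$ starts in $(j,j+1]$, then $Y(j+\ell+1)-Y(j)\ge\ell$.

Write $t=j/H\ge t_0$. Customer $i$ arrives in $(j,j+\ell+1]$ with probability at most $(\ell+1)x_ie^{-tx_i}/H$. The exponential Markov inequality with parameter $t-u_*$ therefore gives
\begin{gather*}
\PP\big(Y(j+\ell+1)-Y(j)\ge\ell\big)\le e^{-\ell F_n(t)},\\
F_n(t):=t-u_*-\big(1+\tfrac1\ell\big)\big(\Psi_n(t)-\Psi_n(u_*)\big).
\end{gather*}
The function $F_n$ is convex, $F_n(u_*)=0$, and $F_n(t_0)\ge I-\eps$ for large $n$. Thus $F_n(t)\ge I-\eps+c(t-t_0)$ for all $t\ge t_0$. The sum over the integers $j\ge t_0H$ is at most $CHe^{-(I-\eps)\ell}\to0$. Steps 1--3 prove the claim for $X_1$ and the upper bound for $X_k$.

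\smallskip
\emph{Step 4: Lower bound for later busy periods.} Fix $\eps>0$ and $t_1>\rho$ with $t_1-\Psi(t_1)<\eps$. Let $\sigma_t$ be the subordinator with Laplace exponent $u\mapsto\Psi(t+u)-\Psi(t)$. It has no drift, and its L\'evy measure is a fixed multiple of $y^{-1-\alpha}e^{-ty}\,dy$. Hence it is stochastically decreasing in $t$. Since $\E\sigma_{t_1}(1)=\Psi'(t_1)<1$, Cram\'er's theorem gives
\[\lim_{L\to\infty}-\frac1L\log\PP(\sigma_{t_1}(L)>L)=\sup_{0\le v\le t_1}\big(v-\Psi(t_1)+\Psi(t_1-v)\big)=I+t_1-\Psi(t_1),\]
where the supremum is attained at the interior point $t_1-u_*$. Fix an integer $L$ and $c_0>0$ such that
\begin{equation}\label{cramer}
\PP(\sigma_{t_1}(L)>L)>e^{-(I+\eps)L}\qquad\text{and}\qquad\PP(\sigma_{t_1}(L)>2L)>c_0.
\end{equation}

Let $\mathcal U_t=\{i:T_i>tH\}$ and $\Theta_t(u)=H^{-1}\sum_{i\in\mathcal U_t}x_i(1-e^{-ux_i})$. Then $\Theta_t(u)$ has mean $\Psi_n(t+u)-\Psi_n(t)$, its variance vanishes by \eqref{var}, and it is monotone in each of $t$ and $u$. So it converges in probability, uniformly in $(t,u)\in[\rho,t_1]\times[0,1]$. At most $CH$ of the $x_i$ exceed one, so the probability that $x_i>\sqrt H$ for some $i\in\mathcal U_\rho$ is at most $CHe^{-\rho\sqrt H}$. Call the time $tH$ \emph{good} if
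\[\max_{i\in\mathcal U_t}x_i\le\sqrt H\qquad\text{and}\qquad\sup_{0\le u\le1}\big|\Theta_t(u)-\Psi(t+u)+\Psi(t)\big|\le\eta_n.\]
If $\eta_n\to0$ slowly enough, then with high probability all times in $[\rho H,t_1H]$ are good.

Given the past at a good time $tH$ in this range, the work $\Delta=Y(tH+L)-Y(tH)$ has Laplace transform
\[\prod_{i\in\mathcal U_t}\Big(1-\big(1-e^{-Lx_i/H}\big)\big(1-e^{-ux_i}\big)\Big)=\exp\big(-L(\Psi(t+u)-\Psi(t))+o(1)\big)\]
for $u\in[0,1]$, with a uniform error. Along any sequence of good pasts for which $t$ converges to some $t'\le t_1$, it follows that $\Delta$ converges in law to $\sigma_{t'}(L)$. By compactness, stochastic monotonicity and \eqref{cramer}, for large $n$ and every good past,
\begin{equation}\label{slot}
\PP(\Delta>L\mid\text{past})\ge e^{-(I+\eps)L},\qquad\PP(\Delta>2L\mid\text{past})\ge c_0.
\end{equation}

Let $r=\lceil(\log H)/((I+2\eps)L)\rceil$. A \emph{trial} consists of $r+1$ consecutive time slots of length $L$. Its first slot succeeds if more than $2L$ work arrives in it, and each other slot succeeds if more than $L$ work arrives in it. A slot whose starting time is not good is also declared a success. By \eqref{slot}, given any past, all slots of a trial in $[\rho H,t_1H]$ succeed with probability at least
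\[c_0e^{-(I+\eps)Lr}\ge cH^{-\frac{I+\eps}{I+2\eps}}.\]
For fixed $\rho<t<t'<t_1$ the interval $[tH,t'H]$ contains at least $cH/\log H$ disjoint trials. So with high probability all times are good and some trial has only successful slots. From the end of the first slot to the end of that trial, the work that has arrived during the trial exceeds the elapsed time. The server is therefore busy for a stretch of length $rL\ge(\log H)/(I+2\eps)$.

Apply this to $k$ disjoint intervals $[t,t']\subset(\rho,t_1)$. By \eqref{idle} the gaps between them contain idle times, so the $k$ stretches belong to different busy periods. As $\eps$ was arbitrary, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(I)]
Let $x=K^\gamma\mathbf w$ and $H=K^{2\gamma}/\Lambda$. Given $\mathscr F$, the vector $K^\gamma X(\mathbf w,\Lambda)$ has the law of $X(x,1/H)$. By Lemmas~\ref{core} and~\ref{blocks}, $H/K\to1/b$ and $\Psi_n(u)\to\Psi(u)$ in probability. Every subsequence has a further subsequence along which this holds almost surely for all rational $u$, and then for all $u$ by monotonicity. We apply Lemma~\ref{queue} conditionally on $\mathscr F$ and use Lemma~\ref{core} to get
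\[\frac{K^\gamma M_1}K\toP\frac\rho b=\theta,\qquad\frac{K^\gamma M_k}{\log K}\toP\frac1I\quad\text{for }k\ge2.\]
Recall that $d=K^\gamma/s$ and $K/s=ns$. Since $s\to0$ and $K\to\infty$,
\[\log n=\log K+2\log(1/s)=o(s^{-1}\log K).\]
The additive error in Lemma~\ref{size} is thus negligible, and both claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $p^{(k)}\to0$. Choose $n_1<n_2<\cdots$ such that two conditions hold for all $n\ge n_k$. First, $p^{(k)}n^{\gamma-1/2}\ge k$. Second, with retention probability $p^{(k)}$, the proportion $\#C_1(\G)/n$ is within $(p^{(k)})^{1/(2\gamma-1)}/k$ of $\zeta(p^{(k)})$ with probability at least $1-1/k$. Theorem~\ref{main}(I), applied with $p_n=p^{(k)}$ for $n_k\le n<n_{k+1}$, gives $\zeta(p^{(k)})/(p^{(k)})^{1/(2\gamma-1)}\to\theta$.
\end{proof}

\subsection{In the critical window}

Write $y^\downarrow$ for the decreasing rearrangement of $y$. If $y'$ arises from a finite nonnegative vector $y$ by summing groups of entries, then, as in~\cite{Ald},
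\begin{equation}\label{merge}
\|(y')^\downarrow-y^\downarrow\|^2\le\|y'\|^2-\|y\|^2.
\end{equation}
To see this, place each sum at the position of the largest entry of its group. Then $\langle y',y\rangle\ge\|y\|^2$, and rearranging both vectors does not increase their distance.

\begin{lemma}\label{ltwo}
If $d\to\infty$ and $K$ is bounded, then $\|\mathbf w-w^\downarrow\|\toP0$.
\end{lemma}

\begin{proof}
Lemma~\ref{paths}(c) with $k=0$ gives $\|Q\|\to0$. By Lemma~\ref{paths}(a),
\[\E\|\mathbf w\|^2-\sum_{i\le N}w_i^2=\sum_{\substack{i,j\le N\\ i\ne j}}w_iw_j\,\PP(i,j\text{ lie in the same block})\le\|w\|^2\sum_{l\ge1}\|Q\|^l\to0.\]
Now use \eqref{merge} and $\sum_{i>N}w_i^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(II)]
Here $K^{2\gamma-1}\to\varphi^2$, so $\Lambda\to b\varphi^2$ in probability. Given $\mathscr F$, the vector $X(\mathbf w,\Lambda)$ has the law of $\Lambda^{-1/2}X(\Lambda^{1/2}\mathbf w,1)$. By Lemma~\ref{ltwo} and the Feller property it converges in distribution to $X(w,b\varphi^2)$. By Lemma~\ref{core} so does $(M_k)_{k\in\mathbb N}$. As $d\sim\varphi\sqrt n$, Lemma~\ref{size} gives the claim.
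\end{proof}

\subsection{Below the critical window}

In regime (III), by passing to subsequences we may treat $d\ge\log^2n$ and $d<\log^2n$ separately. Suppose first that $d\ge\log^2n$. Since $K\to0$, we have $\Lambda\to0$ in probability. Counting paths in the graph defining the coalescent and using Lemma~\ref{ltwo},
\[\E\big[\|X(\mathbf w,\Lambda)\|^2-\|\mathbf w\|^2\,\big|\,\mathscr F\big]\le\sum_{l\ge1}\Lambda^l\|\mathbf w\|^{2l+2}\toP0.\]
By \eqref{merge} and Lemmas~\ref{core} and~\ref{ltwo} we get $M_k\to w_{(k)}$ in probability. Lemma~\ref{size} then gives (III).

In all remaining cases $d<\log^2n$, and so $np^2\to0$ because $\gamma>\frac12$. Let $Z_i$ be the number of children of $i$, and let $Z_{(k)}$ be the $k$th largest of these numbers.

\begin{lemma}\label{stars}
Suppose $np^2\to0$. With high probability every component with at least two vertices consists of one vertex and its children. Moreover, $\E Z_i\sim dw_i$ for each fixed $i$, and
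\begin{equation}\label{tail}
\sum_{i>r}\E[Z_i(Z_i-1)]\le Cd^2(r+1)^{1-2\gamma}\qquad\text{for all }r\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{q} and \eqref{qsum}, the expected number of vertices with at least two parents is at most $Cnp^2$. The expected number with both a parent and a child is at most $Cpd\sum_{j\le n}w_j\le Cnp^2$. This proves the first claim. The asymptotics of $\E Z_i$ follow from \eqref{q} and (A3). Finally, $Z_i$ is a sum of independent indicators, so $\E[Z_i(Z_i-1)]\le(\E Z_i)^2\le Cd^2w_i^2$, and \eqref{wsum} gives \eqref{tail}.
\end{proof}

On the event in the lemma, $\#C_k(\G)=1+Z_{(k)}$ whenever $Z_{(k)}\ge1$. If $d\to\infty$, Chebyshev's inequality gives $Z_i/d\to w_i$ in probability for each $i$. By \eqref{tail},
\[\limsup_{n\to\infty}\PP\Big(\max_{i>r}Z_i>\eps d\Big)\le C\eps^{-2}(r+1)^{1-2\gamma}.\]
Letting $r\to\infty$ completes the proof of (III).

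Now let $d\to c\in(0,\infty)$. The vector $(Z_1,\dots,Z_r)$ is the sum over $j$ of the independent vectors $(\mathbf 1_{\{i\in\Pi_j\}})_{i\le r}$. Each is nonzero with probability at most $Cp$, and the expected number with at least two nonzero entries vanishes. The law of rare events gives $(Z_1,\dots,Z_r)\to(P_1,\dots,P_r)$ in distribution. The probability that $Z_i\ge2$ for some $i>r$ is at most $C(r+1)^{1-2\gamma}$ by \eqref{tail}, and the same bound holds for the $P_i$. Condition (A1) implies
\begin{equation}\label{wasym}
\sum_{i<j}w_i\sim\frac{\E\chi}{1-\gamma}\,j^{1-\gamma}\to\infty,
\end{equation}
so infinitely many $P_i$ are positive. For large $r$, the $k$ largest values of either sequence are therefore those of its first $r$ terms with probability close to one. This proves (IV)(i).

Finally, let $d\to0$. Lemma~\ref{stars} with $r=0$ gives $\#C_1(\G)\le2$ with high probability. We have $\PP(\Pi_j\ne\emptyset)=\sum_{i<j}\PP(i\in\Pi_j)+O(p^2)$. By \eqref{q}, (A3) and \eqref{wasym},
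\[-\log\PP(\#C_1(\G)=1)\sim\sum_{j\le n}\PP(\Pi_j\ne\emptyset)\sim\frac{\gamma\,\E\chi}{1-\gamma}\,pn.\]
This proves (IV)(ii) and completes the proof of Theorem~\ref{main}.

\subsection{The classical preferential attachment graph}\label{sec:PA}

We use the P\'olya urn representation of Berger, Borgs, Chayes and Saberi~\cite[Theorem~2.1]{BBCS}, in the form for all $\delta>-m$ given in \cite[Theorem~5.10]{vdH}. Let $\psi_1=1$, and for $i\ge2$ let
\[\psi_i\sim\mathrm{Beta}\big(m+\delta,\,(2i-3)m+(i-1)\delta\big)\]
be independent. Put $S_k=\prod_{i=2}^k(1-\psi_i)^{-1}$. The representation states that the graph can be generated as follows: given $(\psi_i)$, all edges choose their endpoints independently, and each of the $m$ edges of vertex $j$ goes to $i<j$ with probability $r_{ij}=\psi_iS_i/S_{j-1}$.

\begin{proof}[Proof of Lemma~\ref{PA}]
We have $\E\psi_i=(1-\gamma)/i+O(i^{-2})$ and $\E\psi_i^2=O(i^{-2})$. Hence $\sum_i\psi_i^2$ and $\sum_i(\psi_i-\E\psi_i)$ converge almost surely. Taking logarithms shows that $S_k\sim Sk^{1-\gamma}$ almost surely, for a random $S\in(0,\infty)$. Define
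\[w_i=\frac{m\psi_iS_i}{\gamma S}.\]
Since $\psi_i=w_i/(w_1+\dots+w_i)$, conditioning on $w$ is the same as conditioning on $(\psi_i)$.

For $i\ge2$ let $\xi_i=(2m(i-1)+i\delta)\psi_i$. The prefactor is the sum of the two Beta parameters and is asymptotic to $mi/\gamma$, so $\chi_i/\xi_i\to1$ almost surely. By the formula for the moments of a Beta variable, every integer moment of $\xi_i$ is bounded by the corresponding moment of $\chi\sim\mathrm{Gamma}(m+\delta,1)$ and converges to it. Thus $\xi_i\to\chi$ in distribution and $\E e^{\xi_i/2}\le2^{m+\delta}$. Apply the strong law for independent variables with bounded variances to $e^{\xi_i/4}$, and to $\mathbf 1_{\{\xi_i\le x\}}$ for rational $x$. This gives (A1) with $c_*=\frac18$.

Given $w$, the vectors $(e_{ij})_{i<j}$ are independent and multinomial, so
\[\E_w\prod_{i\in A}e_{ij}=m(m-1)\cdots(m-\#A+1)\prod_{i\in A}r_{ij},\qquad mr_{ij}=\gamma w_i\frac S{S_{j-1}}.\]
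As $S/S_{j-1}\sim j^{\gamma-1}$, we obtain (A2), and the asymptotics of the expectations in (A3) with $\kappa=(m-1)/m$. The weights are bounded by (A1), so $\max_{i<j}r_{ij}\to0$. The probabilities in (A3) are at most the corresponding expectations, and at least
\[mr_{ij}(1-r_{ij})^{m-1}\qquad\text{and}\qquad m(m-1)r_{ij}r_{i'j}(1-r_{ij}-r_{i'j})^{m-2},\]
respectively. This proves (A3).
\end{proof}

\end{document}
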